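# A short proof of the quantum duality principle for coisotropic subgroups and Poisson quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciccoli and Gavarini proved that four Drinfeld-like functors give equivalences between quantizations of coisotropic subgroups of a formal Poisson group and quantizations of their complementary duals. We give a short proof of the full theorem. Every such quantization is spanned by a subset of a monomial basis. Two of the functors rescale that basis, and the other two are obtained from them by taking annihilators. The same bases prove Drinfeld's theorem for the ambient Hopf algebras, so the argument rests only on the Poincaré–Birkhoff–Witt (PBW) theorem and linear algebra over $\Bbbk[[h]]$.

## 1. Introduction

**Known results.** Drinfeld's quantum duality principle [Dr, §7], proved in detail by Gavarini [Ga], turns a quantization of a formal Poisson group $G$ into one of its dual $G^*$. Ciccoli and Gavarini [CG1, Theorem 3.3] extended it to coisotropic subgroups $K\subset G$ and quotients $G/K$. Their proof, in §§4–5 of [CG1], is the only one I know for the general formal statement. The summary [CG2] refers to it for the proofs.

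Later work treats other settings. A version over $\mathbb C[q^{\pm1}]$ is in [CG3], and Song [So] treats quantum symmetric pairs. Lu, Wang and Weekes [LWW] treat twisted Yangians under assumptions on lifts of bases, which Lu [Lu] has since verified.

**What is new.** The theorem is that of [CG1], and the proof is new. We compute one object, the extension $X^e$ of a quantization $X$ in the quantum function algebra $F$. The rest follows from the two identities
$$X^e\cap F=X,\qquad (X^\perp)^c=(X^e)^\perp,$$
where $c$ denotes the functors on the enveloping algebra side. Each functor is treated without assuming that the other three descriptions of the subgroup are given. The table shows what this replaces.

| Task | In [CG1] | Here |
|---|---|---|
| Orthogonality | Lemma 4.1: inclusion–exclusion for iterated coproducts and annihilators in all tensor powers | $x^\alpha$ and $h^{-m}x^\alpha$ have the same annihilator |
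| Algebraic properties on the enveloping side | Lemma 4.2: the Kassel–Turaev formula for $\delta_m(ab)$ | Transposition |
| Flatness and classical limits | Lemmas 4.3 and 5.1, Proposition 5.2 | Read off from one basis |
| The functors are mutually inverse | Proposition 4.5, which asks the reader to rerun the proof of [Ga, Proposition 3.2] twice | The two identities above |

No lemma of [CG1] is used. Drinfeld's theorem is needed to state the result, and [CG1] quotes it. We prove the form we need in the appendix.

**Credit for ideas.** Adapted coordinates on $F$ and their rescaling occur in [CG1, §1.6 and Lemma 4.3], following [Ga]. The descriptions of $X$ and $Y^c$ as intersections, in (4) and (5) below, are stated without proof in [CG1, Remark 3.2]. The second is proved for twisted Yangians in [Lu, Appendix A]. Our contribution is to derive both from a single normal form and to deduce the whole theorem from that normal form.

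## 2. Setting and statement

### Modules

Let $\Bbbk$ be a field of characteristic $0$ and $R=\Bbbk[[h]]$. A bar denotes reduction modulo $h$. We use two kinds of topological $R$-modules:

- the product $R^E$, with the product topology;
- the module $c_0(E)$ of families in $R$ tending to $0$, with the $h$-adic topology.

A *basis* $(b_\alpha)_{\alpha\in E}$ of a module $H$ is an identification of $H$ with one of these. The continuous dual $H^*$ is of the other kind and carries the dual basis, and $H^{**}=H$. Tensor products are completed, so the $b_\alpha\otimes b_\beta$ form a basis of $H\otimes H$. For submodules, $X\otimes Y$ means the closed span of the pure tensors. A submodule $X\subset H$ is *saturated* if $X\cap hH=hX$.

### Dual pairs

Let $\mathfrak g$ be a Lie bialgebra of finite dimension $n$, with formal Poisson group $G$. A *quantized enveloping algebra* for $\mathfrak g$ is a topological Hopf algebra $U$ of the second kind such that $\bar U=\mathcal U(\mathfrak g)$ and $h^{-1}(\Delta-\Delta^{\rm op})$ induces the cobracket. With $F=U^*$, we call $(U,F)$ a *dual pair* for $\mathfrak g$. Then $\bar F=\mathcal U(\mathfrak g)^*$ is the function algebra of $G$. For $x\in F$, let $dx\in\mathfrak g^*$ be the restriction of $\bar x$ to $\mathfrak g$.

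Write $X^+=X\cap\ker\epsilon$, $J=F^+$ and $J^0=F$. Let $\Delta^m:U\to U^{\otimes m}$ be the iterated coproduct, and put $\delta_m=(\mathrm{id}-\epsilon)^{\otimes m}\Delta^m$. Drinfeld's constructions are
$$F^\vee=\text{the $h$-adic completion of } F^\times=\sum_{m\ge0}h^{-m}J^m,$$
$$U'=\{u\in U:\ \delta_m(u)\in h^mU^{\otimes m}\text{ for all }m\ge1\}.$$

**Theorem D** ([Dr], [Ga]; proved in the appendix).

- **(D1)** *$F$ embeds in $F^\vee$, and its Hopf structure extends to make $F^\vee$ a quantized enveloping algebra for $\mathfrak g^*$. For $x\in J$, the reduction of $h^{-1}x$ is $dx$.*
- **(D2)** *Restriction to $F$ identifies $(F^\vee)^*$ with $U'$. Thus $(F^\vee,U')$ is a dual pair for $\mathfrak g^*$.*
- **(D3)** *Repeating the construction returns the original pair: $(U')^\vee=U$ and $(F^\vee)'=F$, with the original pairing.*

### Quantizations of subgroups

A subspace $\mathfrak k\subset\mathfrak g$ is *coisotropic* if $\mathfrak k$ and $\mathfrak k^\perp\subset\mathfrak g^*$ are both Lie subalgebras. Then $\mathfrak k^\perp$ is coisotropic too. These subspaces are the Lie algebras of a coisotropic formal subgroup $K\subset G$ and of its complementary dual $K^\perp\subset G^*$. The subgroup $K$ has four classical descriptions:

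| | type C | type I |
|---|---|---|
| in $\bar U$ | $\mathfrak C(\mathfrak k)=\mathcal U(\mathfrak k)$ | $\mathfrak I(\mathfrak k)=\mathcal U(\mathfrak g)\mathfrak k$ |
| in $\bar F$ | $\mathcal C(\mathfrak k)=\mathfrak I(\mathfrak k)^\perp$, the functions on $G/K$ | $\mathcal I(\mathfrak k)=\mathfrak C(\mathfrak k)^\perp$, the functions vanishing on $K$ |

Let $H$ be $U$ or $F$. A *quantization of $\mathfrak k$ in $H$*, of type C or I, is a closed saturated submodule $X\subset H$ whose reduction is the corresponding entry of the table and which satisfies the following condition.

- **Type C:** $X$ is a unital subalgebra and a left coideal, that is, $\Delta X\subset H\otimes X$.
- **Type I:** $X$ is a left ideal and a coideal, that is, $\epsilon(X)=0$ and $\Delta X\subset H\otimes X+X\otimes H$.

Take quantizations $\mathcal I,\mathcal C\subset F$ and $\mathfrak I,\mathfrak C\subset U$ of the same $\mathfrak k$, of the types indicated by the letters. The quadruple $(\mathcal I,\mathcal C,\mathfrak I,\mathfrak C)$ is *linked* if it satisfies the relations (2.4) of [CG1]:
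$$\mathcal I=\mathfrak C^\perp,\quad \mathfrak C=\mathcal I^\perp,\quad \mathfrak I=\mathcal C^\perp,\quad \mathcal C=\mathfrak I^\perp,\tag{L1}$$
$$\mathcal I=F\mathcal C^+,\quad \mathfrak I=U\mathfrak C^+,\quad \mathcal C=F^{{\rm co}\,\mathcal I},\quad \mathfrak C=U^{{\rm co}\,\mathfrak I}.\tag{L2}$$
Here $H^{{\rm co}\,X}=\{y\in H:\Delta y-y\otimes1\in H\otimes X\}$.

### The four functors

These are the functors of [CG1, Definition 3.1]. As in that paper, sums are meant topologically. A quantization $X$ in $F$ has an *extension* $X^e\subset F^\vee$, defined as the closure of
$$R+\sum_{m\ge1}h^{-m}(X^+)^m\quad\text{(type C)},\qquad \sum_{m\ge1}h^{-m}J^{m-1}X\quad\text{(type I)}.$$
A quantization $Y$ in $U$ has a *contraction*
$$Y^c=\{y\in Y:\ \delta_m(y)\in h^mT_m\text{ for all }m\ge1\}\subset U',$$
where
$$T_m=U^{\otimes(m-1)}\otimes Y\quad\text{(type C)},\qquad T_m=\sum_{s=1}^mU^{\otimes(s-1)}\otimes Y\otimes U^{\otimes(m-s)}\quad\text{(type I)}.$$
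In [CG1], the modules $\mathcal I^e,\mathcal C^e,\mathfrak I^c,\mathfrak C^c$ are written $\mathcal I^\curlyvee,\mathcal C^\triangledown,\mathfrak I^!,\mathfrak C^\Lsh$. The same definitions for the pair $(F^\vee,U')$ give an extension from $U'$ to $U$ and a contraction from $F^\vee$ to $F$.

**Theorem** ([CG1, Theorem 3.3]). *Let $(U,F)$ be a dual pair for $\mathfrak g$ and let $\mathfrak k\subset\mathfrak g$ be coisotropic. Let $X\subset F$ and $Y\subset U$ be any quantizations of $\mathfrak k$.*

1. *$X^e\subset F^\vee$ and $Y^c\subset U'$ are quantizations of $\mathfrak k^\perp$, of the same types as $X$ and $Y$. In particular,*
$$\overline{\mathcal I^e}=\mathfrak I(\mathfrak k^\perp),\quad \overline{\mathcal C^e}=\mathfrak C(\mathfrak k^\perp),\quad \overline{\mathfrak I^c}=\mathcal I(\mathfrak k^\perp),\quad \overline{\mathfrak C^c}=\mathcal C(\mathfrak k^\perp).$$
2. *$(X^e)^c=X$ and $(Y^c)^e=Y$, and likewise with $G$ and $G^*$ interchanged. Hence the four functors are isomorphisms between the categories of quantizations of coisotropic subgroups, with inclusions as morphisms.*
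3. *If $(\mathcal I,\mathcal C,\mathfrak I,\mathfrak C)$ is linked for $(U,F)$, then $(\mathfrak I^c,\mathfrak C^c,\mathcal I^e,\mathcal C^e)$ is linked for $(F^\vee,U')$.*

## 3. Monomial bases

Given a basis $(b_\alpha)_{\alpha\in E}$ of $H$ and a subset $S\subset E$, let $H[S]$ be the set of elements whose coefficients vanish outside $S$. We call it a *coordinate submodule*. It is saturated, and it is the closed span of the $b_\alpha$ with $\alpha\in S$. For a fixed basis, tensor products and finite sums of coordinate submodules are again coordinate submodules.

In the dual basis, $H[S]^\perp=H^*[E\setminus S]$. So every coordinate submodule $X$ satisfies
$$\begin{gathered}X^{\perp\perp}=X,\qquad \overline{X^\perp}=\bar X^\perp,\\ (H\otimes X)^\perp=H^*\otimes X^\perp,\qquad (X\otimes X)^\perp=H^*\otimes X^\perp+X^\perp\otimes H^*.\end{gathered}\tag{1}$$

### The classical picture

Write $t^\alpha=t_1^{\alpha_1}\cdots t_n^{\alpha_n}$ for $\alpha\in\mathbb N^n$, and let $v_1,\dots,v_n$ be a basis of $\mathfrak g$. The PBW basis $v^{(\alpha)}=v^\alpha/\alpha!$ satisfies $\Delta v^{(\alpha)}=\sum_{\beta+\gamma=\alpha}v^{(\beta)}\otimes v^{(\gamma)}$. Its dual basis therefore consists of the monomials $z^\alpha$ in commuting variables $z_i$. Thus $\bar F=\Bbbk[[z_1,\dots,z_n]]$, and $\bar U$ is the space of functionals on $\bar F$ that kill some power of the maximal ideal $\bar J$.

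Suppose that the last $\dim\mathfrak k$ of the $v_i$ span $\mathfrak k$. By PBW, $\mathfrak C(\mathfrak k)$ is spanned by the monomials involving only these $v_i$, and $\mathfrak I(\mathfrak k)$ by the monomials involving at least one of them. Taking annihilators gives the same descriptions of $\mathcal C(\mathfrak k)$ and $\mathcal I(\mathfrak k)$ in terms of the $z_i$ with the *other* indices. Those $z_i$ restrict on $\mathfrak g$ to a basis of $\mathfrak k^\perp$. Since the variables commute, we may renumber them so that these come last.

So, for $H=U$ or $F$, we have generators $\tau_1,\dots,\tau_n$ of $\bar H$ and an integer $r$, depending on $H$, with the following property. The classical objects of types C and I consist of the elements supported on the monomials $\tau^\alpha$ with $\alpha$ in, respectively,
$$P=\{\alpha:\alpha_i=0\text{ for all }i\le r\},\qquad Q=\{\alpha:\alpha_i\ne0\text{ for some }i>r\}.$$

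### Lifting the picture

Call $t_1,\dots,t_n\in H^+$ *coordinates* if the $\bar t_i$ form a basis of $\mathfrak g$ (when $H=U$), or if the $dt_i$ form a basis of $\mathfrak g^*$ (when $H=F$).

**Lemma 1.** *For any coordinates, the ordered monomials $t^\alpha$ form a basis of $H$. When $H=F$, every series $\sum_{|\alpha|\ge m}c_\alpha t^\alpha$ lies in $J^m$.*

*Proof.* A linear map between modules of the second kind is an isomorphism if it is bijective modulo $h$. Together with PBW, this settles the case $H=U$.

Let $H=F$. Given $u\in U$ and $N\ge1$, write $\Delta^Nu$ modulo $h^N$ as a finite sum of pure tensors. For large $a$, each of the finitely many factors maps $J^a$ into $hR$, so $\langle u,J^{aN}\rangle\subset h^NR$. Hence
$$\langle u,J^m\rangle\to0\quad\text{as }m\to\infty.\tag{2}$$
Therefore $u\mapsto(\langle u,t^\alpha\rangle)_\alpha$ maps $U$ to $c_0(\mathbb N^n)$. It is bijective modulo $h$, because $\bar F=\Bbbk[[\bar t_1,\dots,\bar t_n]]$. So it is an isomorphism, and its transpose carries the standard basis of $R^{\mathbb N^n}$ to $(t^\alpha)$.

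For the last assertion, group the monomials by their last $m$ letters. This writes the series as a finite sum $\sum_{|\beta|=m}f_\beta t^\beta$ with $f_\beta\in F$. ∎

**Lemma 2 (normal form).** *Let $X$ be a quantization of $\mathfrak k$ in $H$. The $\tau_i$ lift to coordinates $t_i$ with $t_i\in X$ for all $i>r$. For any such lifts,*
$$X=H[P]\quad\text{in type C},\qquad X=H[Q]=\sum_{i>r}Ht_i\quad\text{in type I}.$$

*Proof.* Choose lifts, taking them in $X$ when $i>r$, and subtract their counits. This keeps them in $X$, since either $1\in X$ or $\epsilon(X)=0$.

In type C, $H[P]\subset X$ because $X$ is a closed unital subalgebra. In type I, grouping monomials by their last letter gives $H[Q]\subset\sum_{i>r}Ht_i\subset X$.

In either case $X$ contains the asserted submodule $H[S]$ and has the same reduction. Since $X$ is saturated, $X=H[S]+hX$. Iterating gives $X\subset H[S]+h^NH$ for every $N$, so $X=H[S]$. ∎

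**Lemma 3.** *If $X$ is a quantization of $\mathfrak k$ in $H$, then $X^\perp$ is a quantization of $\mathfrak k$ in $H^*$ of the other type, and $X^{\perp\perp}=X$.*

*Proof.* By Lemma 2, $X$ and $X^\perp$ are coordinate submodules. So $X^\perp$ is closed and saturated, and (1) gives its reduction and $X^{\perp\perp}=X$.

Product and coproduct are transposes of each other, as are unit and counit. By (1), a coordinate submodule $Z$ is therefore a unital subalgebra exactly when $Z^\perp$ is a coideal. Likewise, $Z$ is a left coideal exactly when $Z^\perp$ is a left ideal. Apply this to $Z=X$ in type C, and to $Z=X^\perp$ in type I. ∎

## 4. Proof of the theorem

**Step 1. Extension rescales the basis.** By Lemma 2, $X=F[S]$ with $S=P$ or $Q$, for coordinates $x_i$ such that $dx_{r+1},\dots,dx_n$ is a basis of $\mathfrak k^\perp$. By (D1), the elements $\xi_i=h^{-1}x_i$ are coordinates on $F^\vee$, with $\bar\xi_i=dx_i$. By Lemma 1 and the inclusions $J^m\subset h^mF^\vee$, the embedding of $F$ in $F^\vee$ is
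$$\sum_\alpha c_\alpha x^\alpha\longmapsto\sum_\alpha h^{|\alpha|}c_\alpha\,\xi^\alpha.\tag{3}$$
In particular, $F^\vee[S]\cap F=X$.

By definition, $X^e$ is the closed span of certain elements of $F^\vee$ of the form $h^{-m}y$ with $y\in X$. These elements lie in $F^\vee[S]$, which is saturated and contains $X$. They include every $\xi^\alpha$ with $\alpha\in S$. Hence
$$X^e=F^\vee[S],\qquad X^e\cap F=X.\tag{4}$$

So $X^e$ is closed and saturated. By PBW, its reduction is $\mathcal U(\mathfrak k^\perp)$ if $S=P$, and $\mathcal U(\mathfrak g^*)\mathfrak k^\perp$ if $S=Q$. In type C it is a unital subalgebra by definition. In type I it is killed by $\epsilon$, and by definition it is stable under left multiplication by $h^{-1}J$. Since $h^{-1}J$ generates $F^\vee$ topologically, it is then a left ideal.

For the coproduct, let $W=F^\vee\otimes X^e$ in type C, and $W=F^\vee\otimes X^e+X^e\otimes F^\vee$ in type I. For $\alpha\in S$, the coideal condition on $X$ gives $h^{|\alpha|}\Delta\xi^\alpha=\Delta x^\alpha\in W$. As a coordinate submodule, $W$ is saturated and closed, so $\Delta X^e\subset W$. This proves part 1 for $X$.

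**Step 2. Contraction is dual to extension.** The coideal condition on $Y$ gives $\Delta^mY\subset T_m$. Since $\mathrm{id}-\epsilon$ preserves $Y$, also $\delta_mY\subset T_m$. By Lemma 2, $T_m$ is a coordinate submodule, so $T_m\cap h^mU^{\otimes m}=h^mT_m$. Therefore
$$Y^c=Y\cap U'.\tag{5}$$

Now take $X=Y^\perp$. By Lemma 3, it is a quantization in $F$ and $X^\perp=Y$. Use the notation of Step 1 for it. An element of $U'$ kills all $\xi^\alpha$ with $\alpha\in S$ exactly when it kills all $x^\alpha$ with $\alpha\in S$, that is, when it lies in $Y$. By (4) and (5),
$$(X^\perp)^c=(X^e)^\perp.\tag{6}$$
By Step 1, and by Lemma 3 for the pair $(F^\vee,U')$, the right side is a quantization of $\mathfrak k^\perp$ of the same type as $Y$. This completes part 1.

**Step 3. The functors are mutually inverse.** Steps 1 and 2 apply to every dual pair, hence to $(F^\vee,U')$. By (5), (D3) and (4),
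$$(X^e)^c=X^e\cap(F^\vee)'=X^e\cap F=X.$$

Given $Y$, put $X=Y^\perp$. Then $(Y^c)^\perp=X^e$ by (6). Applying (6) to $Y^c$, in the pair $(F^\vee,U')$, gives
$$\big((Y^c)^e\big)^\perp=\big((Y^c)^\perp\big)^c=(X^e)^c=X.$$
Hence $(Y^c)^e=X^\perp=Y$.

By (D3), the two pairs play symmetric roles. Extension and contraction preserve inclusions by their definitions. This proves part 2.

**Step 4. Linked quadruples.** We claim that, in any dual pair, a quadruple satisfying (L1) satisfies (L2) if and only if $\mathfrak C^+\subset\mathfrak I$.

Necessity is clear. Conversely, by (L1), the inclusions $\mathfrak C^+\subset\mathfrak I$ and $\mathcal C^+\subset\mathcal I$ each say that $\langle\mathfrak C^+,\mathcal C^+\rangle=0$. So if the first holds, both do.

Let $(H,C,I)$ be $(U,\mathfrak C,\mathfrak I)$ or $(F,\mathcal C,\mathcal I)$. Choose the lifts of Lemma 2 for $C$. For $i>r$ they lie in $C^+\subset I$, so they also serve for $I$. Thus
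$$I=\sum_{i>r}Ht_i\subset HC^+\subset I,$$
and $I=HC^+$. Next, for $y\in H^*$, $a\in H$ and $b\in C$,
$$\langle\Delta y-y\otimes1,\ a\otimes b\rangle=\langle y,\ a(b-\epsilon(b))\rangle.$$
So $y\in I^\perp$ exactly when $\Delta y-y\otimes1$ lies in $(H\otimes C)^\perp=H^*\otimes C^\perp$. That is, $I^\perp=(H^*)^{{\rm co}\,C^\perp}$. The two choices of $H$ give all of (L2), which proves the claim.

Now let $(\mathcal I,\mathcal C,\mathfrak I,\mathfrak C)$ be linked. The quadruple $(\mathfrak I^c,\mathfrak C^c,\mathcal I^e,\mathcal C^e)$ satisfies (L1) by (6) and Lemma 3. Intersecting $\mathfrak C^+\subset\mathfrak I$ with $U'$ gives $(\mathfrak C^c)^+\subset\mathfrak I^c$, by (5). By the claim, the new quadruple is linked. This proves part 3. ∎

## 5. Two remarks

**Every quantization belongs to a linked quadruple**, as asserted in [CG1, §2.7]. By Lemma 3 it suffices to start from one of type C, say $C=H[P]$. Each basis monomial is a monomial in $t_1,\dots,t_r$ times an element of $C$, and $C^+=H[P\setminus\{0\}]$. So $HC^+\subset H[Q]$, and grouping by the last letter gives equality. Since $\Delta b\in b\otimes1+H\otimes C^+$ for $b\in C^+$, the module $I=HC^+$ is a quantization of type I. By Step 4, $C$, $I$ and their annihilators form a linked quadruple.

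**Theorem D and flatness alone do not give the result.** Let $U=\Bbbk[a,b][[h]]$ with $a,b$ primitive, so that $U'=R[[ha,hb]]$, and let $\mathfrak k=\Bbbk a$. The closed subalgebra $Y$ generated by $a+hb^3$ is saturated and reduces to $\mathcal U(\mathfrak k)$. But $Y\cap U'$ contains
$$h^2(a+hb^3)=h(ha)+(hb)^3,$$
whose reduction is not in $\mathcal C(\mathfrak k^\perp)=\Bbbk[[\overline{ha}]]$. The coideal condition excludes such examples. It makes $Y^\perp$ a left ideal, so that Lemma 2 applies in $F$, where Drinfeld's construction is the diagonal map (3).

## Appendix. Proof of Theorem D

We use only Lemma 1 and formula (2), which do not depend on Theorem D. The arguments for (D1) and (D2) are condensed versions of those in [Ga].

Fix coordinates $x_i$ on $F$ and put $\xi_i=h^{-1}x_i$. Let $(u_\alpha)$ be the basis of $U$ dual to $(x^\alpha)$, and write $u_j$ for the vector dual to $x_j$. Elements of $\mathfrak g$ kill $1$ and $\bar J^2$, so the $\bar u_j$ form the basis of $\mathfrak g$ dual to the $dx_j$.

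**A basis of $F^\vee$.** Let $\mathfrak a=J+hF$, so that $F^\times=\bigcup_mh^{-m}\mathfrak a^m$. Give the monomial $h^jx^\alpha$ degree $j+|\alpha|$. Let $F_m$ be the closed submodule of series all of whose terms have degree at least $m$. We claim that $\mathfrak a^m=F_m$.

Lemma 1 gives $F_m\subset\mathfrak a^m$. In particular, $h,x_1,\dots,x_n$ span $\mathfrak a/\mathfrak a^2$ over $\Bbbk$, so the words of length $m$ in these letters span $\mathfrak a^m/\mathfrak a^{m+1}$. Since $[x_i,x_j]\in hF\cap J=hJ$, reordering such a word changes it by an element of $h\mathfrak a^{m-1}$. By induction on $m$, the ordered monomials of degree $m$ span $\mathfrak a^m/\mathfrak a^{m+1}$. Hence $\mathfrak a^m\subset F_m+\mathfrak a^N$ for all $N$. By (2), $\mathfrak a^N\to0$, and the claim follows.

Thus $F^\times$ consists of the series $\sum a_\alpha\xi^\alpha$ with $a_\alpha\in R$ and $\operatorname{ord}_h(a_\alpha)-|\alpha|$ bounded below. This is a dense saturated submodule of $c_0(\mathbb N^n)$, which is therefore its completion. So the $\xi^\alpha$ form a basis of $F^\vee$, and $F$ embeds continuously by (3). In the same way, $F\otimes F$ embeds in $F^\vee\otimes F^\vee$.

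**Proof of (D1).** Identify $\bar\xi_i$ with $dx_i$. By (3), $\overline{h^{-1}x}=dx$ for every $x\in J$.

We have $[\xi_i,\xi_j]=h^{-1}y$, where $y=h^{-1}[x_i,x_j]\in J$. Since $h^{-1}(\Delta-\Delta^{\rm op})$ induces the cobracket of $\mathfrak g$, the element $dy$ is the bracket $[dx_i,dx_j]$ in $\mathfrak g^*$. So there is an algebra map $\mathcal U(\mathfrak g^*)\to\overline{F^\vee}$. It sends a PBW basis to a basis, so it is an isomorphism.

The coproduct, counit and antipode of $F$ are multiplicative or antimultiplicative. They send $J$ to multiples of $h$ in $F^\vee\otimes F^\vee$, $R$ and $F^\vee$ respectively. Hence they extend to $F^\times$ and then to $F^\vee$. The Hopf axioms persist by linearity and continuity. Finally,
$$\Delta\xi_i\equiv\xi_i\otimes1+1\otimes\xi_i+h\sum_{j,l}\langle u_ju_l,x_i\rangle\,\xi_j\otimes\xi_l\pmod{h^2}.$$
So $\bar\xi_i$ is primitive, with cobracket $\sum_{j,l}\langle[\bar u_j,\bar u_l],dx_i\rangle\,\bar\xi_j\otimes\bar\xi_l$. This is the transpose of the bracket of $\mathfrak g$, as required.

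**Proof of (D2).** For $u\in U$ and $f_1,\dots,f_m\in F$,
$$\langle\delta_mu,\ f_1\otimes\dots\otimes f_m\rangle=\big\langle u,\ (f_1-\epsilon(f_1))\cdots(f_m-\epsilon(f_m))\big\rangle.$$
So $u\in U'$ exactly when $\langle u,J^m\rangle\subset h^mR$ for all $m$. This says that $u$ extends to an $R$-valued functional on $F^\times$, or equivalently on $F^\vee$. Conversely, by (3), a functional on $F^\vee$ restricts to a continuous functional on $F$, that is, to an element of $U$, and it is determined by this restriction.

**Proof of (D3).** The inclusion $U'\subset U$ is the transpose of $F\subset F^\vee$, so it is a Hopf map. The condition on $\delta_1$ gives $(U')^+\subset hU$. Hence the inclusion extends to a Hopf map $\phi:(U')^\vee\to U$.

By (3), $hu_j$ is the functional "coefficient of $\xi_j$", so the $hu_j$ are coordinates on $U'$. By the basis computation above, applied to the pair $(F^\vee,U')$, the ordered monomials in the elements $h^{-1}(hu_j)$ form a basis of $(U')^\vee$. The map $\phi$ sends them to the ordered monomials in the $u_j$, which form a basis of $U$ by Lemma 1. So $\phi$ is an isomorphism.

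By (D2) for $(F^\vee,U')$, the transpose of $\phi$ is an isomorphism
$$F=U^*\longrightarrow\big((U')^\vee\big)^*=(F^\vee)'.$$
It sends $f$ to the element of $F^\vee$ that takes the same values on $U'$ as $f$, which is $f$ itself. So $(F^\vee)'=F$, with the original pairing. ∎
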